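\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{criteria}}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Multiplicities of jumping numbers via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

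\begin{abstract}
We give a short proof of Pande's theorem that the multiplicities of jumping numbers in a smooth variety form a quasi-polynomial. The proof is a count of lengths in a quotient of a Koszul complex. The same complex gives Pande's characterization, by Rees valuations, of the jumping numbers whose multiplicities grow fastest. Neither proof uses intersection theory or the cohomology of exceptional divisors.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a proper closed subscheme, with ideal $\fa$, of a smooth variety $X$ in characteristic zero. Fix an irreducible component $Z_1$ of $Z$, of codimension $h$, and let $A$ be the local ring of $X$ at its generic point. The multiplier ideals $\cJ(\fa^c)\subset A$ have finite colength, and they shrink in discrete steps as the real number $c>0$ grows. Ein, Lazarsfeld, Smith and Varolin \cite{ELSV04} measured the step at $c$ by its \emph{multiplicity}
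\[
m(c)=\lambda\big(\cJ(\fa^{c-\varepsilon})/\cJ(\fa^{c})\big),\qquad 0<\varepsilon\ll1,
\]
where $\lambda$ is length over $A$. The \emph{jumping numbers} are the $c$ with $m(c)\neq0$.

On surfaces, the multiplicities were computed by Galindo and Monserrat \cite{GM10} for simple complete ideals, and by Alberich-Carrami\~nana, \`Alvarez Montaner, Dachs-Cadefau and Gonz\'alez-Alonso \cite{AADG17} in general. Our aim is to give a simpler proof of the following theorem of Pande \cite{Pan23}, which holds in every dimension.

\begin{introA}
For every real $c>0$, there is a polynomial of degree less than $h$ whose value at each integer $n\geq0$ is $m(c+n)$.
\end{introA}

Pande restricts a line bundle on a log resolution to a ``jumping divisor'' depending on $c$, identifies $m(c+n)$ with an Euler characteristic on that divisor by local vanishing, and then obtains the polynomial from Snapper's theorem. Independently, \`Alvarez Montaner and N\'u\~nez-Betancourt \cite{AMNB22} used Skoda's theorem and Hilbert functions. Their method also covers singular varieties and test ideals, but it gives the polynomial only for $n\gg0$.

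We deduce the theorem, for all $n\ge 0$, from one identity. If $f_1,\dots,f_h$ are general elements of $\fa$, then
\begin{equation}\label{identity}
\sum_{j=0}^{h}(-1)^{h-j}\binom hj\,\lambda\big(A/\cJ(\fa^{c+j})\big)=\lambda\big(A/(f_1,\dots,f_h)\big)\qquad\text{for all }c>0.
\end{equation}
The right side does not depend on $c$, so the jumps on the left cancel. This says that the $h$-th difference of $m$ is zero. To prove \eqref{identity} we need only the Koszul complex and the local vanishing theorem, on which both earlier arguments also rest. Jumping divisors, Snapper's theorem and the theory of Hilbert polynomials play no part.

The second main result of \cite{Pan23} says when the degree is as large as possible. It uses the notion of contribution due to Smith and Thompson \cite{ST07}.

\begin{introB}
The polynomial $m(c+n)$ has degree $h-1$ exactly when some Rees valuation of $\fa$ centered at $Z_1$ contributes the jumping number $c+h-1$.
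\end{introB}

The original proof uses Kleiman's intersection numbers, adjunction, Kawamata--Viehweg vanishing on an exceptional divisor, and Castelnuovo--Mumford regularity. In Section 4 we replace these by the surjectivity of the last map in the complex behind \eqref{identity}, together with a small perturbation of the exponent. We also read off from \eqref{identity} Pande's formula for the Hilbert--Samuel multiplicity and, in Section 5, the rationality of the Poincar\'e series.

The tools we use are known. Lemma~\ref{koszul}, whose short proof we include, is the exactness of the \emph{Skoda complex}; see Lipman \cite{Lip94}, Ein and Lazarsfeld \cite{EL99}, and \cite[Section 9.6.C]{Laz04}. Lazarsfeld, Lee and Smith \cite{LL07,LLS08} compared it with the full Koszul complex in order to study syzygies. Counting lengths in a quotient of a Koszul complex is a classical device of multiplicity theory \cite{Ser00,HM97}. A parameter ideal inside $\fa$ is already used to study $m(c)$ in \cite{AMNB22}, and the perturbation in Section 4 is the usual tie-breaking trick of birational geometry. What we add is the observation that these tools yield Pande's theorems in full.

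\section{Review of Multiplier Ideals}

The ground field $k$ is algebraically closed of characteristic zero. Our reference for this section is \cite[Chapter 9]{Laz04}.

Let $B$ be an effective $\QQ$-divisor on $X$. (Only $B=0$ is needed for Theorem~\ref{main}.) A \emph{log resolution} of $\fa$ and $B$ is a projective birational map $\mu:Y\to X$, with $Y$ smooth, such that $\fa\cO_Y=\cO_Y(-F)$ for a divisor $F$, and $F+\mu^*B+K$ has simple normal crossing support. Here $K=K_{Y/X}$ is the relative canonical divisor, which is effective and exceptional. For real $c>0$, the \emph{multiplier ideal}
\[
\cJ(\fa^c\cdot B)=\mu_*\cO_Y\big(K-\lfloor cF+\mu^*B\rfloor\big)\subset\cO_X
\]
does not depend on $\mu$. We write $\cJ(\fa^c)$ when $B=0$.

\begin{thm}[Local vanishing]\label{vanishing}
For $c>0$ and $p>0$, we have $R^p\mu_*\cO_Y(K-\lfloor cF+\mu^*B\rfloor)=0$.
\end{thm}

See \cite[Section 9.4]{Laz04}, or apply \cite[Theorem 1-2-3]{KMM87} to the $\mu$-nef divisor $-cF-\mu^*B$. The case of real $c$ follows from the rational case, since increasing $c$ slightly does not change the round-down.

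\begin{notation}
Let $x$ be the generic point of $Z_1$ and $(A,\fm,L)$ the local ring of $X$ at $x$. It is regular of dimension $h\geq1$. From now on we base change everything to $\Spec A$ and keep the same letters. Thus $\fa$ is $\fm$-primary, the support of $F$ is the closed fiber $\mu^{-1}(x)$, and $R^p\mu_*$ becomes $H^p(Y,-)$. Each component of $F$ has dimension $(\dim X-1)-\dim Z_1=h-1$ over $L$, by counting transcendence degrees.
\end{notation}

Since $\cJ(\fa^c)\supset\fa^{\lceil c\rceil}$, the colength $\ell(c)=\lambda(A/\cJ(\fa^c))$ is finite, and
\begin{equation}\label{jump}
m(c)=\ell(c)-\ell(c-\varepsilon)\qquad\text{for }0<\varepsilon\ll1.
\end{equation}

\section{Polynomiality of the Multiplicities}

For a function $\psi$ on the positive reals, put $\Delta\psi(c)=\psi(c+1)-\psi(c)$.

\begin{thm}\label{main}
For every real $c>0$ and every integer $n\geq0$,
\begin{equation}\label{newton}
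m(c+n)=\sum_{j=0}^{h-1}\binom nj\,\Delta^jm(c).
\end{equation}
In particular, $m(c+n)$ is a polynomial in $n$ of degree less than $h$.
\end{thm}

Taking $c\in(0,1]$ in \eqref{newton} exhibits $m$ as a quasi-polynomial with period $1$.

To prepare for the proof, view the elements of $\fa$ as sections of the line bundle $\cO_Y(-F)$, which they generate. Let $f_1,\dots,f_h$ be successive general $k$-linear combinations of generators of $\fa$. The closed fiber has dimension $h-1$, and each $f_j$ lowers the dimension of the common zero locus in it, so after $h$ steps that locus is empty. As $\mu$ is proper, the sections $f_1,\dots,f_h$ have no common zero on $Y$. In other words, the ideal
\[
\fq=(f_1,\dots,f_h)
\]
satisfies $\fq\cO_Y=\fa\cO_Y$. Since $\mu$ is surjective, $\fq$ is $\fm$-primary, so $f_1,\dots,f_h$ is a regular sequence in $A$.

\begin{lem}\label{koszul}
Write $J_c=\cJ(\fa^c\cdot B)$. For every $c>0$, the Koszul complex of $f_1,\dots,f_h$ over $A$ has an exact subcomplex
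\[
0\to J_c\to J_{c+1}^{\oplus\binom h1}\to J_{c+2}^{\oplus\binom h2}\to\cdots\to J_{c+h}\to0.
\]
In particular, $J_{c+h}=\fq J_{c+h-1}$.
\end{lem}

\begin{proof}
The sections $f_j$ have no common zero, so their Koszul complex
\[
0\to\cO_Y\to\cO_Y(-F)^{\oplus\binom h1}\to\cdots\to\cO_Y(-hF)\to0
\]
is exact. Tensor it with $\cO_Y(K-\lfloor cF+\mu^*B\rfloor)$. The $j$-th term becomes a sum of copies of $\cO_Y(K-\lfloor(c+j)F+\mu^*B\rfloor)$, which has no higher cohomology by Theorem~\ref{vanishing}. A bounded exact complex of acyclic sheaves remains exact on global sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Koszul complex of the regular sequence $f_1,\dots,f_h$ has homology only at its last term, where it is $A/\fq$. Dividing by the exact subcomplex of Lemma~\ref{koszul}, with $B=0$, does not change the homology. The quotient complex has terms $(A/\cJ(\fa^{c+j}))^{\oplus\binom hj}$ for $0\leq j\leq h$. Taking the alternating sum of their lengths gives \eqref{identity}, that is,
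\[
\Delta^h\ell(c)=\lambda(A/\fq)\qquad\text{for all }c>0.
\]
Subtract the same equation at $c-\varepsilon$. By \eqref{jump} we get $\Delta^hm(c)=0$ for all $c>0$. Expanding $m(c+n)=(1+\Delta)^nm(c)$ now gives \eqref{newton}.
\end{proof}

\begin{eg}
Let $\fa=(y^2,z^3)$ at the origin of the plane. By Howald's formula \cite[Theorem 9.3.27]{Laz04}, $\ell(c)$ counts the pairs of positive integers $(i,j)$ with $i/2+j/3\leq c$. At $c=\frac56,\frac{11}6,\frac{17}6$ the counts are $1,7,19$, and \eqref{identity} reads $1-2\cdot7+19=6$.
\end{eg}

\section{The Rees Coefficient}

Following \cite{Pan23}, the coefficient $\rho_c$ of $n^{h-1}$ in $m(c+n)$ is called the \emph{Rees coefficient} of $c$. It is non-negative because $m$ is.

\subsection{Positivity}

\begin{thm}\label{criteria}
For a real number $c>0$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\rho_c>0$.
\item[(ii)] The degree of $m(c+n)$ in $n$ is $h-1$.
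\item[(iii)] Some Rees valuation $v$ of $\fa$ centered at $x$ has $c\,v(\fa)\in\ZZ$.
\item[(iv)] Some Rees valuation of $\fa$ centered at $x$ contributes $c+h-1$.
\item[(v)] Some Rees valuation of $\fa$ centered at $x$ contributes $c+n$ for some integer $n\geq0$.
\end{enumerate}
Moreover, every $v$ as in \textup{(iii)} contributes $c+h-1$.
\end{thm}

In the language of \cite{Pan23}, condition (iii) says that the jumping divisor of $c$ contains a Rees valuation. We recall the other terms before giving the proof.

\subsubsection{Contribution}
Fix any log resolution of $\fa$ and write $F=\sum a_iE_i$. Let $v_i$ be the valuation of $E_i$, so that $a_i=v_i(\fa)$, and let $k_i$ be the coefficient of $E_i$ in $K$. For $u\in A$ put
\[
w_i(u)=\frac{v_i(u)+k_i+1}{a_i},\qquad\text{so that}\qquad w_i(yu)=w_i(u)+\frac{v_i(y)}{a_i}\quad\text{for }y\in A.
\]
The definition of the multiplier ideal then reads
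\[
\cJ(\fa^c)=\{u: w_i(u)>c\text{ for all }i\},\qquad
\cJ(\fa^{c-\varepsilon})=\{u: w_i(u)\geq c\text{ for all }i\}.
\]
One says \cite{ST07} that $E_i$, or $v_i$, \emph{contributes} $c$ if $ca_i\in\ZZ$ and the ideal $H^0(Y,\cO_Y(K-\lfloor cF\rfloor+E_i))$ is strictly larger than $\cJ(\fa^c)$. Equivalently, there is $u\in A$ with
\begin{equation}\label{witness}
w_i(u)=c\qquad\text{and}\qquad w_j(u)>c\quad\text{for all }j\neq i.
\end{equation}
In that case $c$ is a jumping number.

\subsubsection{Rees valuations}
The resolution factors through a map $\pi:Y\to\tilde X$ to the normalized blow-up of $\fa$, on which the line bundle $\fa\cO_{\tilde X}$ is ample. The \emph{Rees valuations} centered at $x$ are those $v_i$ for which $\pi(E_i)$ is a divisor, that is, has dimension $h-1$ over $L$.

The sections $f_1,\dots,f_h$ define a morphism $\varphi:Y\to\PP^{h-1}_A$. They also generate the ample bundle $\fa\cO_{\tilde X}$, so $\varphi$ is $\pi$ followed by a finite map. Hence
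\begin{equation}\label{rees}
v_i\text{ is a Rees valuation}\iff\varphi(E_i)=\PP^{h-1}_L.
\end{equation}

\subsubsection{Proof of Theorem~\ref{criteria}}
It is clear that (i)$\Leftrightarrow$(ii) and (iv)$\Rightarrow$(v).

\begin{proof}[Proof that \textup{(v)$\Rightarrow$(ii)$\Rightarrow$(iii)}]
Consider
\[
G=\bigoplus_{n\geq0}\cJ(\fa^{c+n-\varepsilon})/\cJ(\fa^{c+n}).
\]
Multiplication by an element of $\fm$ strictly raises every $w_i$, and multiplication by $f_j$ raises it by at least $1$. So $G$ is a graded module over $L[T_1,\dots,T_h]$, with $T_j$ acting as $f_j$. It is finitely generated by Lemma~\ref{koszul}, and its Hilbert function is $m(c+n)$. Thus (ii) holds if and only if $G$ has dimension $h$, which means that no nonzero form annihilates $G$.

Given a form $P$ of degree $t$, lift its coefficients to $A$ and evaluate at $f_1,\dots,f_h$ to get $P(f)\in A$. As a section of $\cO_Y(-tF)$, this element restricts to $\varphi^*P$ on $E_i$. Therefore $v_i(P(f))\geq ta_i$, with strict inequality exactly when $P$ vanishes on $\varphi(E_i)$.

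Suppose a Rees valuation $v_i$ contributes $c+n$, and take $u$ as in \eqref{witness} for $c+n$. By \eqref{rees}, every nonzero form $P$ of degree $t$ has $w_i(P(f)u)=c+n+t$. So $P$ does not annihilate the class of $u$, and (ii) holds.

Suppose instead that (iii) fails. By \eqref{rees}, some nonzero form $P$, of degree $t$ say, vanishes on $\varphi(E_i)$ for every $i$ with $ca_i\in\ZZ$. Let $u\in\cJ(\fa^{c+n-\varepsilon})$. Then $w_i(P(f)u)\geq c+n+t$ for all $i$. When $ca_i\in\ZZ$ the inequality is strict by the choice of $P$. Otherwise it is strict because the finite values of $w_i$ lie in $\frac1{a_i}\ZZ$. So $P$ annihilates $G$, and (ii) fails.
\end{proof}

It remains to prove the last assertion of the theorem, which gives (iii)$\Rightarrow$(iv). We need a function that separates one Rees valuation from all the other $v_i$.

\begin{lem}\label{separate}
Let $v_1$ be a Rees valuation. After replacing $Y$ by a log resolution that dominates it, there are a nonzero $g\in A$ and an integer $s\geq1$ with
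\[
\mu^*\dv(g)=sF+D,
\]
where $D$ is effective, $D$ contains every $E_i$ with $i\neq1$ but not $E_1$, and $F+D+K$ has simple normal crossing support.
\end{lem}

\begin{proof}
Let $W$ be the union of the components of $F+K$ other than $E_1$. Since $\tilde X$ is normal, $\pi$ is an isomorphism over the generic point of the divisor $\pi(E_1)$, so that point is not in $\pi(W)$. By ampleness, some $\fa^s\cO_{\tilde X}$ has a global section $g$ vanishing on $\pi(W)$ but not on all of $\pi(E_1)$. Then $g\in H^0(\tilde X,\cO_{\tilde X})=A$, and the zero divisor $D$ of this section on $Y$ contains $W$ but not $E_1$.

Outside $D$, the support of $F+D+K$ is the smooth divisor $E_1\setminus D$. By Hironaka's theorem \cite[Theorem 4.1.3]{Laz04}, applied over a neighborhood of $x$, we can reach simple normal crossings by blowing up over $D$ only. Every new divisor then lies in the pullback of $D$.
\end{proof}

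\begin{proof}[Proof of the last assertion of Theorem~\ref{criteria}]
Let $v_1$ be a Rees valuation with $ca_1\in\ZZ$. Passing to a higher resolution keeps the old functions $w_i$ and only adds conditions to \eqref{witness}. So we may assume that $Y$, $g$, $s$ and $D$ are as in Lemma~\ref{separate}.

\smallskip
\noindent\emph{Step 1: $E_1$ contributes $c+n$ for arbitrarily large integers $n$.}
The values of $v_1$ on $A\setminus\{0\}$ form a monoid that generates the group $\ZZ$, so they meet every class modulo $a_1$. Choose $u\neq0$ with $w_1(u)\in c+\ZZ$. For $N\geq0$ and $j\neq1$,
\[
w_1(g^Nu)=w_1(u)+Ns,\qquad w_j(g^Nu)\geq w_j(u)+Ns+\frac N{a_j}.
\]
By \eqref{witness}, $E_1$ contributes $w_1(u)+Ns$ for all large $N$.

\smallskip
\noindent\emph{Step 2: descent to $n=h-1$.}
Choose rational numbers $0<\eta\ll\delta\ll1$, and put $B=\delta\dv(g)$ and $b=c-s\delta-\eta>0$. Then
\[
bF+\mu^*B=cF+(\delta D-\eta F).
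\]
The divisor $\delta D-\eta F$ has a small negative coefficient along $E_1$ and small positive coefficients along its other components. Since $ca_1\in\ZZ$, we get $\lfloor bF+\mu^*B\rfloor=\lfloor cF\rfloor-E_1$. Hence for $n\geq0$,
\[
I_n:=H^0\big(Y,\cO_Y(K-\lfloor(c+n)F\rfloor+E_1)\big)=\cJ(\fa^{b+n}\cdot B).
\]
If $E_1$ did not contribute $c+h-1$, we would have $I_{h-1}=\cJ(\fa^{c+h-1})$. Lemma~\ref{koszul} would then give
\[
I_n=\fq^{\,n-h+1}I_{h-1}\subset\cJ(\fa^{c+n})\qquad\text{for all }n\geq h-1,
\]
contradicting Step 1.
\end{proof}

\subsection{The Hilbert--Samuel multiplicity}

The constant in \eqref{identity} is the Hilbert--Samuel multiplicity $e(\fa)=\lim_{n} h!\,\lambda(A/\fa^n)/n^h$. Indeed, Lemma~\ref{koszul} gives $\fq^n\subset\fa^n\subset\cJ(\fa^n)\subset\fq^{n-h}$ for $n\geq h$, and $\lambda(A/\fq^n)=\binom{n+h-1}{h}\lambda(A/\fq)$ because $\fq$ is generated by a regular sequence. This recovers another result of \cite{Pan23}.

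\begin{cor}
We have $\displaystyle(h-1)!\sum_{c\in(0,1]}\rho_c=e(\fa)$.
\end{cor}

\begin{proof}
For integers $n\geq1$ we have $\sum_{c\in(0,1]}m(c+n)=\Delta\ell(n)$. Only the finitely many $c$ with some $ca_i\in\ZZ$ give nonzero terms. Apply $\Delta^{h-1}$ in the variable $n$ and use \eqref{identity}.
\end{proof}

\section{The Poincar\'e Series}

Finally, \eqref{newton} gives the rationality theorem of \cite{Pan23} and \cite{AMNB22} for smooth $X$, with a formula that involves only the multiplicities in $(0,h]$.

\begin{cor}
Let $a$ be a common multiple of the $a_i$. The Poincar\'e series of $Z$ at $Z_1$ is a rational function of $T^{1/a}$, namely
\[
\sum_{c>0}m(c)\,T^c=\sum_{c\in(0,1]}\ \sum_{j=0}^{h-1}\Delta^jm(c)\,\frac{T^{c+j}}{(1-T)^{j+1}}.
\]
\end{cor}

\begin{proof}
Multiply \eqref{newton} by $T^{c+n}$ and sum, using $\sum_{n\geq0}\binom njT^n=T^j/(1-T)^{j+1}$. The terms with $ac\notin\ZZ$ vanish.
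\end{proof}

\end{document}
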